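\documentclass[11pt]{amsart}
\usepackage{amsmath, amsthm, amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}

\newcommand{\BC}{{\mathbb{C}}}
\newcommand{\BQ}{{\mathbb{Q}}}
\newcommand{\BR}{{\mathbb{R}}}
\newcommand{\BZ}{{\mathbb{Z}}}
\newcommand{\CZ}{{\mathcal Z}}
\newcommand{\pt}{{\mathsf{p}}}
\newcommand{\1}{\mathsf{1}}
\newcommand{\A}{\mathsf{A}}
\newcommand{\F}{\mathsf{F}}
\newcommand{\m}{\mathsf{m}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\wh}{\widehat}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[Resurgence for elliptic curves]{Resurgence of the descendent potential of an elliptic curve and of its modular completion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $E$ be an elliptic curve. We prove that the genus expansion of the Gromov--Witten potential of $E$ is resurgent for arbitrary descendents of the unit and the point class. The same holds for its non-holomorphic modular completion. Both series are Borel summable in almost every direction, and we determine the Borel sums and all Stokes automorphisms.

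The proof rests on a closed formula for the partition function as a sum over the period lattice of the mirror curve. Each lattice vector defines a polynomial in one variable, and the Borel singularities are sums of critical values of these polynomials. We deduce large genus asymptotics. We also show that the singularities need not lie in any subgroup of $\BC$ of finite rank.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents
\setcounter{section}{-1}

\section{Introduction}
\subsection{Overview}
Let $F_g$ be the genus $g$ Gromov--Witten potential of a non-singular projective variety, evaluated at a point where every $F_g$ converges. The genus expansion
\[ \sum_g F_g \hbar^{2g-2} \]
is usually divergent. The resurgence conjecture of topological string theory predicts that its Borel transform can be continued analytically without end. The associated problem is to find the singularities and the Stokes automorphisms. We refer to \cite{Mar} for a survey, to \cite{GKKM} for numerical evidence on compact Calabi--Yau threefolds, and to \cite{KoSo} for a mathematical framework.

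The first compact Calabi--Yau case is the elliptic curve $E$. Its invariants were determined by Okounkov and Pandharipande \cite{OP1, OP2}. Resurgence has been studied along one line in the space of descendent insertions, where the potential counts simply branched covers \cite{Dij} and is the chiral free energy of Yang--Mills theory on a torus. Okuyama and Sakai \cite{OS} extracted the first instanton correction from the large genus behavior. Chen, Gu and Wang \cite{CGW} gave formulas for the higher instanton sectors and located further complex singularities. Both papers work with formal trans-series and numerical Borel analysis.

Here we solve the problem for $E$ with arbitrary descendents of even classes. We treat the holomorphic potential and its modular completion together, and obtain:
\begin{itemize}
\item[(i)] endless continuation of the Borel transform (Section~\ref{intro_potential}),
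\item[(ii)] the Borel sums and the Stokes automorphisms (Section~\ref{intro_sums}),
\item[(iii)] the leading singularities and the large genus asymptotics (Section~\ref{intro_sing}).
\end{itemize}
All three follow from the lattice formula of Section~\ref{intro_lattice}.

\subsection{The descendent potential} \label{intro_potential}
Let $\1 \in H^0(E)$ be the unit and let $\pt \in H^2(E)$ be the point class. We write $\e(x) = e^{2\pi i x}$. Fix $\tau$ in the upper half plane and set
\[ y = \Im(\tau), \qquad q^s = \e(s\tau). \]
Let $a_2, a_3, \ldots$ and $b_1, b_2, \ldots$ be complex numbers, all but finitely many zero. For $g \geq 2$ define
\begin{equation} \label{Fg}
F_g = \sum_{d \geq 0} q^d \Big\langle \exp\Big( \sum_{\ell \geq 2} a_\ell \tau_\ell(\1) + \sum_{\ell \geq 1} b_\ell \tau_\ell(\pt) \Big) \Big\rangle^E_{g,d},
\end{equation}
where the bracket denotes connected invariants. The three omitted insertions $\tau_0(\1)$, $\tau_1(\1)$, $\tau_0(\pt)$ are governed by the string, dilaton and divisor equations.

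By the dimension constraint, $F_g$ is a polynomial of degree $2g-2$ if $a_\ell$ has degree $\ell-1$ and $b_\ell$ has degree $\ell$. The coefficient of $\prod_i a_{\ell_i} \prod_j b_{\ell'_j}$ is a quasimodular form of weight
\begin{equation} \label{weight}
\sum_i (\ell_i - 1) + \sum_j (\ell'_j + 2),
\end{equation}
see \cite{OP1, OP2} and \cite[Cor.1]{OPix}. Replacing the Eisenstein series $E_2$ by $E_2 - 3/(\pi y)$ gives the modular completion $F_g^{\ast}$. Its coefficients are the amplitudes of the BCOV theory of the mirror curve \cite{Li}.

Throughout the paper $\F$ denotes either of the two series
\begin{alignat*}{3}
\F &= \sum_{g \geq 2} F_g \hbar^{2g-2}, &\qquad \kappa &= 0 &\qquad& \text{(the \emph{holomorphic} case)}, \\
\F &= \sum_{g \geq 2} F^{\ast}_g \hbar^{2g-2}, & \kappa &= \frac{1}{4\pi y} && \text{(the \emph{completed} case)},
\end{alignat*}
with the indicated value of the parameter $\kappa$.

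We collect the descendent variables in the polynomials
\[ a(w) = w - \sum_{\ell \geq 2} a_\ell \frac{w^\ell}{\ell!}, \qquad b(w) = \sum_{\ell \geq 1} b_\ell \frac{w^{\ell+1}}{(\ell+1)!}. \]
Let $\Lambda = \BZ\tau + \BZ$ and $\Lambda^{\times} = \Lambda \setminus \{0\}$. For $\omega = k\tau + n \in \Lambda^{\times}$ define
\begin{equation} \label{Pomega}
P_\omega(w) = -2\pi i \omega \, a(w) - \omega^{\vee} b(w), \qquad \omega^{\vee} = k + 2\pi i \kappa \omega.
\end{equation}
Thus $\omega^{\vee} = k$ in the holomorphic case and $\omega^{\vee} = i\bar\omega/(2y)$ in the completed case.

The Borel transform of $f = \sum_{j \geq 0} f_j \hbar^j$ is
\[ \wh{f}(\zeta) = \sum_{j \geq 1} f_j \frac{\zeta^{j-1}}{(j-1)!}. \]
The series $f$ is \emph{resurgent} if $\wh f$ converges near $0$ and is endlessly continuable. Roughly, paths of bounded length see only finitely many singularities. The precise definition is recalled in Section~\ref{sec_endless}.

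\begin{thm} \label{thm_resurgence}
For all $\tau$, $a$ and $b$ the series $\F$ is resurgent. On every sheet, the singularities of $\wh\F$ lie over finite sums of critical values of the polynomials $P_\omega$, $\omega \in \Lambda^{\times}$.
\end{thm}

No genericity or smallness is assumed in Theorem~\ref{thm_resurgence}.

\subsection{The lattice formula} \label{intro_lattice}
Since $P_\omega(w) = -2\pi i \omega w + O(w^2)$, there is a local inverse $w_\omega(\zeta)$ of $P_\omega$ with $w_\omega(0) = 0$. Set
\[ \Psi_\omega(\zeta) = \frac{b(w_\omega(\zeta))}{2\pi i \omega}, \qquad \psi_\omega(\hbar) = \sum_{j \geq 1} \Psi_\omega^{(j+1)}(0) \, \hbar^j. \]
The Borel transform $\wh\psi_\omega = \Psi_\omega''$ is an algebraic function. For $\omega = k\tau + n \in \Lambda$ let
\[
\m(\omega) =
\begin{cases}
(-1)^{k+n} q^{k^2/2} & \text{in the holomorphic case}, \\
(-1)^{k+n+kn} e^{-\pi |\omega|^2/(2y)} & \text{in the completed case}.
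\end{cases}
\]
In both cases $0 < |\m(\omega)| \leq 1$. For $\eta \in \Lambda$ define
\begin{equation} \label{Zeta}
Z_\eta = \sum_{r \geq 0} \frac{1}{r!} \sum_{\omega_1, \ldots, \omega_r \in \Lambda^{\times}} \m(\eta + \omega_1 + \cdots + \omega_r) \, \psi_{\omega_1} \cdots \psi_{\omega_r}.
\end{equation}
Every $\hbar$-coefficient of \eqref{Zeta} converges absolutely by Lemma~\ref{lem_local} below.

\begin{thm} \label{thm_lattice}
We have $\exp(\F) = Z_0$ in $\BC[[\hbar]]$.
\end{thm}

The remaining series $Z_\eta$ are the instanton sectors. They appear when a Stokes ray is crossed.

\subsection{Borel sums} \label{intro_sums}
Let $D_\omega$ be the set of $\zeta \in \BC$ such that $w_\omega$ continues analytically along the segment $[0,\zeta]$. The complement of $D_\omega$ is a disjoint union of half-lines
\[ [1,\infty) \cdot A, \qquad A \in \A_\omega, \]
where $\A_\omega$ is a finite set of non-zero critical values of $P_\omega$. We call the elements of $\A = \bigcup_\omega \A_\omega$ \emph{actions}. The set $\A$ is locally finite by Lemma~\ref{lem_local}, but its arguments may be dense in the circle.

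A direction $\theta$ is \emph{regular} if the ray $e^{i\theta}\BR_{>0}$ contains no action. For regular $\theta$ let $\Gamma_\omega^\theta$ be the path $t \mapsto w_\omega(te^{i\theta})$, $t \geq 0$. On the half plane
\[ H_\theta = \{ \hbar : \Re(e^{i\theta}/\hbar) > 0 \} \]
consider the exponential integral
\begin{equation} \label{psitheta}
\psi_\omega^\theta(\hbar) = \frac{1}{2\pi i \omega \hbar} \int_{\Gamma_\omega^\theta} e^{-P_\omega(w)/\hbar} \, b'(w) \, dw.
\end{equation}
Let $Z_\eta^\theta$ be obtained from \eqref{Zeta} by replacing every $\psi_\omega$ with $\psi_\omega^\theta$.

\begin{thm} \label{thm_sums}
The following holds for all $\tau$, $a$, $b$ and $\eta$.
\begin{enumerate}
\item For every regular $\theta$ the series $Z_\eta^\theta$ converges absolutely and locally uniformly on $H_\theta$.
\item For almost every $\theta$ we have
\[ Z_\eta^\theta = \m(\eta) + \int_0^{e^{i\theta}\infty} \wh{Z}_\eta(\zeta) e^{-\zeta/\hbar} d\zeta, \qquad \log Z_0^\theta = \int_0^{e^{i\theta}\infty} \wh{\F}(\zeta) e^{-\zeta/\hbar} d\zeta. \]
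The first integral converges absolutely on $H_\theta$, and the second when $\Re(e^{i\theta}/\hbar)$ is large.
\item Let $\theta_1, \theta_2$ be regular with $|\theta_1 - \theta_2| < \pi$, and let $J_\omega = \psi_\omega^{\theta_1} - \psi_\omega^{\theta_2}$. On $H_{\theta_1} \cap H_{\theta_2}$,
\[ Z_\eta^{\theta_1} = \sum_{r \geq 0} \frac{1}{r!} \sum_{\omega_1, \ldots, \omega_r \in \Lambda^{\times}} J_{\omega_1} \cdots J_{\omega_r} \, Z^{\theta_2}_{\eta + \omega_1 + \cdots + \omega_r}. \]
Moreover $J_\omega = 0$ unless $\A_\omega$ meets the sector between $\theta_1$ and $\theta_2$.
\end{enumerate}
\end{thm}

By part (3), the Stokes automorphism of a sector is
\[ \exp\Big( \sum_{\omega \in \Lambda^{\times}} J_\omega T_\omega \Big), \]
where $T_\omega$ shifts the index $\eta$ by $\omega$. The coefficient $J_\omega$ is the integral \eqref{psitheta} taken over the rapid decay cycle $\Gamma_\omega^{\theta_1} - \Gamma_\omega^{\theta_2}$.

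\subsection{Singularities and large genus} \label{intro_sing}
Let $A \in \A_\omega$. As $\zeta$ tends to $A$ along $[0,A)$, the function $w_\omega(\zeta)$ tends to a critical point $w_0$ of $P_\omega$. We call the action $A$ \emph{simple} if
\begin{itemize}
\item there is no action on the open segment $(0,A)$, and
\item $P_\omega''(w_0) \neq 0$ for every $\omega$ with $A \in \A_\omega$.
\end{itemize}
For each such $\omega$ there is then a Puiseux expansion
\begin{equation} \label{puiseux}
w_\omega(\zeta) = w_0 - w_1 (1 - \zeta/A)^{1/2} + \ldots, \qquad w_1^2 = -\frac{2A}{P_\omega''(w_0)},
\end{equation}
where the root is positive on $[0,A)$. With $w_0$ and $w_1$ depending on $\omega$, define
\[ S_A = \sum_{\omega \, : \, A \in \A_\omega} \frac{\m(\omega) \, b'(w_0) \, w_1}{2\pi i \omega}. \]

\begin{thm} \label{thm_sing}
If $A$ is a simple action, then as $\zeta \to A$ along $[0,A)$,
\[ \wh\F(\zeta) = \frac{S_A}{4A^2} (1 - \zeta/A)^{-3/2} + O\big( |\zeta - A|^{-1/2} \big). \]
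If $R$ is the smallest absolute value of an action and all actions of absolute value $R$ are simple, then as $g \to \infty$,
\[ [\F]_{\hbar^{2g-2}} = \frac{\Gamma(2g - \frac32)}{2\sqrt{\pi}} \sum_{|A| = R} S_A A^{1-2g} + O\big( \Gamma(2g-2) R^{-2g} \big). \]
\end{thm}

For $a = w$ and $b = w^2/2$ the functions $F_g$ are the quasimodular forms of Dijkgraaf and Kaneko--Zagier \cite{Dij, KZ}, divided by $(2g-2)!$. The growth of their completions is controlled by the shortest vectors of $\Lambda$.

\begin{cor} \label{cor_hurwitz}
Let $a = w$ and $b = w^2/2$. If $|\tau| > 1$ and $|\Re(\tau)| \leq \frac12$, then
\[ F_g^{\ast} \sim (-1)^{g-1} \, \frac{2y}{\pi^{3/2}} \, e^{-\pi/(2y)} \, \frac{\Gamma(2g - \frac32)}{(4\pi^2 y)^{2g-2}} \qquad \text{as } g \to \infty. \]
\end{cor}

For a Calabi--Yau threefold the Borel singularities are expected to be integral periods of the mirror \cite{GKKM, Mar}, and hence to lie in a finitely generated group. The descendent theory of $E$ behaves differently.

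\begin{cor} \label{cor_rank}
Let $\tau$ and $\bar\tau$ be algebraically independent over $\BQ$, and let $a = w$.
\begin{enumerate}
\item In the holomorphic case with $b = w^3/3$, the function $\wh\F$ is singular at both square roots of $\frac{4}{9k}(-2\pi i \omega)^3$ for every primitive $\omega = k\tau + n$ with $k > 0$.
\item In the completed case with $b = w^2/2$, the function $\wh\F$ is singular at $4\pi^2 i y \, \omega^2/\bar\omega$ for every primitive $\omega$.
\end{enumerate}
In both cases the singular points are reached along straight segments from $0$, have dense arguments, and span a $\BQ$-vector space of infinite dimension.
\end{cor}

\subsection{Comments}
1) Writing the partition function as the constant term of a fermionic product is a classical step \cite{Dij, KZ, BO}, and it is also used in \cite{OS}. On the Hurwitz line the logarithm of the product is an infinite sum of partial theta series. The resurgence of a single such series is treated in \cite{HLSS}. Exact modular transformations of related products were studied by Downing and Watts \cite{DW}.

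2) Formula \eqref{gaussian} below passes from $F_g$ to $F_g^{\ast}$ by the substitution $a \mapsto a + \kappa b$ and a Gaussian average. These two operations correspond to the cotangent line terms and the boundary terms in the holomorphic anomaly equation of Oberdieck and Pixton \cite[Thm.3]{OPix}. See also Zagier \cite{Za} for the stationary case. The principle that integrating over a torus instead of a circle produces the modular completion appears in work of Li and Zhou \cite{LZ}.

3) We do not treat descendents of odd classes. Our method uses the fermionic solution of the theory of $E$, and it says nothing about the resurgence conjecture for compact Calabi--Yau threefolds.

\subsection{Plan of the paper}
Section~\ref{sec_estimates} contains estimates for the inverse functions $w_\omega$ which are uniform in $\omega$. Theorem~\ref{thm_lattice} is proven in Section~\ref{sec_lattice}, Theorem~\ref{thm_resurgence} in Section~\ref{sec_resurgence}, and Theorem~\ref{thm_sums} in Section~\ref{sec_sums}. Section~\ref{sec_sing} proves Theorem~\ref{thm_sing} and the two corollaries.

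\section{Inverse functions} \label{sec_estimates}
\subsection{Overview}
We bound $\Psi_\omega$ in three ways: on a disc about the origin, along rays, and in area. Let $d \geq 2$ be an upper bound for the degrees of $a$ and $b$. In this section $C$ denotes a constant which depends only on $\tau$, $a$, $b$ and $d$, and which may change from line to line. We will often use
\[ \inf_{\omega \in \Lambda^{\times}} |\omega| > 0, \qquad \sum_{\omega \in \Lambda^{\times}} |\omega|^{-3} < \infty. \]

\subsection{Near the origin}
\begin{lemma} \label{lem_local}
There is $c > 0$ such that every $w_\omega$ is holomorphic on a neighborhood of the disc $|\zeta| \leq c|\omega|$. On this disc,
\[ |\wh\psi_\omega(\zeta)| \leq C |\omega|^{-3}. \]
\end{lemma}
\begin{proof}
Write $P_\omega = -2\pi i \omega (a + t_\omega b)$ with $t_\omega = \omega^{\vee}/(2\pi i \omega)$. The numbers $t_\omega$ are bounded, because $|k| \leq |\omega|/y$. For $t$ in a compact set, the polynomials $a + tb = w + O(w^2)$ have inverses $g_t$ which are holomorphic and uniformly bounded on a common disc. We have
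\[ \Psi_\omega(\zeta) = \frac{1}{2\pi i \omega} (b \circ g_{t_\omega})\Big( \frac{-\zeta}{2\pi i \omega} \Big). \]
Differentiate twice and apply Cauchy's estimate on a smaller disc.
\end{proof}

In particular $|A| > c|\omega|$ for all $A \in \A_\omega$. Hence $\A$ is locally finite, and
\[ D = \bigcap_{\omega \in \Lambda^{\times}} D_\omega \]
is open and star-shaped about $0$. The sum $\sum_\omega \wh\psi_\omega$ converges normally on compact subsets of $D$.

\subsection{Along rays}
The leading coefficient of $P_\omega$ can be arbitrarily small, so a global bound requires an argument.

\begin{lemma} \label{lem_growth}
For all $\zeta \in D_\omega$,
\[ |w_\omega(\zeta)| \leq C \frac{|\zeta|}{|\omega|}, \qquad |\Psi_\omega(\zeta)| \leq C |\omega|^{-3} |\zeta|^2 (1 + |\zeta|)^{d-2}. \]
\end{lemma}
\begin{proof}
Factor $P_\omega(w) = -2\pi i \omega \, w \prod_j (1 - w/\alpha_j)$, with at most $d-1$ factors in the product. Let $\zeta \neq 0$ and $\rho = |w_\omega(\zeta)|$. The intervals of radius $\rho/(4d)$ about the numbers $|\alpha_j|$ have total length less than $\rho/2$. Choose $\rho' \in [\rho/2, \rho]$ outside all of them. On the circle $|w| = \rho'$ we have
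\[ |1 - w/\alpha_j| \geq \frac{\big| \rho' - |\alpha_j| \big|}{\rho' + \big| \rho' - |\alpha_j| \big|} \geq \frac{1}{4d+1}. \]
The path $w_\omega([0,\zeta])$ meets this circle, and $|P_\omega| \leq |\zeta|$ on the path. Therefore
\[ |\zeta| \geq \pi |\omega| \rho \, (4d+1)^{1-d}, \]
which is the first bound. The second follows from $|b(w)| \leq C|w|^2(1+|w|)^{d-2}$.
\end{proof}

\subsection{An area estimate}
The function $\wh\psi_\omega$ may be unbounded near the actions, but it is always locally integrable in the plane.

\begin{lemma} \label{lem_area}
For every $\rho > 0$,
\[ \sum_{\omega \in \Lambda^{\times}} \int_0^{2\pi} \int_0^\infty |\wh\psi_\omega(te^{i\theta})| \, e^{-t/\rho} \, dt \, d\theta < \infty. \]
\end{lemma}
\begin{proof}
At the point $w = w_\omega(\zeta)$ we have
\[ 2\pi i \omega \, \wh\psi_\omega(\zeta) = \frac{1}{P_\omega'(w)^2} \Big( b''(w) - b'(w) \sum_j \frac{1}{w - \beta_j} \Big), \]
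where $\beta_j$ are the at most $d-1$ roots of $P'_\omega$. The map $w_\omega$ is injective on $D_\omega$, and the area elements are related by $d^2\zeta = |P_\omega'(w)|^2 d^2w$. The integral of $|w - \beta|^{-1}$ over any disc of radius $s$ is at most $2\pi s$. By Lemma~\ref{lem_growth} we obtain, for all $N \geq 1$,
\begin{equation} \label{areabound}
\int_{D_\omega \cap \{ |\zeta| \leq N \}} |\wh\psi_\omega| \, d^2\zeta \leq C \int_{|w| \leq CN} \Big( |b''| + \sum_j \frac{|b'|}{|w - \beta_j|} \Big) d^2w \leq C N^d.
\end{equation}

Split the integral in the lemma at $t = c|\omega|$. The inner part is at most $C\rho|\omega|^{-3}$ by Lemma~\ref{lem_local}. On the outer part $dt \, d\theta \leq C \, d^2\zeta$. Applying \eqref{areabound} to the annuli $N-1 \leq |\zeta| \leq N$ bounds it by
\[ C \sum_{N \geq c|\omega|} N^d e^{-(N-1)/\rho}. \]
Both bounds are summable over $\Lambda^{\times}$.
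\end{proof}

\section{The lattice formula} \label{sec_lattice}
\subsection{Overview}
In Section~\ref{sec_unit} we remove the descendents of the unit by a change of the coordinate $w$. In Section~\ref{sec_partitions} the stationary theory is written as an average over partitions which depends on an additional real shift. Section~\ref{sec_poisson} evaluates a Fourier series formed from the shifted averages. The two cases of Theorem~\ref{thm_lattice} follow by integrating this series over a circle and over a torus.

\subsection{Descendents of the unit} \label{sec_unit}
Each $F_g$ depends on finitely many $a_\ell$ and $b_\ell$. Hence $F_g(a,b)$ is defined for all formal power series $a = w + O(w^2)$ and $b = O(w^2)$.

\begin{lemma} \label{lem_virasoro}
We have $F_g(a,b) = F_g(w, \, b \circ a^{-1})$.
\end{lemma}
\begin{proof}
We use the Virasoro constraints for target curves \cite[Thm.1]{OP2}. The Euler characteristic of $E$ is zero, so the constraints are of first order. In our variables they state that for all $j \geq 1$ the vector field
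\[ L_j = -(j+1)! \frac{\partial}{\partial a_{j+1}} + \sum_{\ell \geq 2} \frac{(\ell+j)!}{(\ell-1)!} \, a_\ell \frac{\partial}{\partial a_{\ell+j}} + \sum_{\ell \geq 1} \frac{(\ell+j+1)!}{\ell!} \, b_\ell \frac{\partial}{\partial b_{\ell+j}} \]
annihilates $F_g$. Comparing coefficients gives
\[ L_j \, a(w) = w^{j+1} a'(w), \qquad L_j \, b(w) = w^{j+1} b'(w). \]
The $L_j$ therefore generate the action $(a,b) \mapsto (a \circ \phi, b \circ \phi)$ of the group of formal substitutions $\phi = w + O(w^2)$. On any finite jet this group acts through a connected unipotent group. So $F_g$ is invariant, and we take $\phi = a^{-1}$.
\end{proof}

\subsection{Partitions} \label{sec_partitions}
For a function $f$ on partitions let
\[ \langle f \rangle_q = \frac{\sum_\lambda f(\lambda) q^{|\lambda|}}{\sum_\lambda q^{|\lambda|}}. \]
Let $B_j(x)$ be the Bernoulli polynomials. For $\sigma \in \BR$ and $j \geq 1$ set
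\[ p_j^\sigma(\lambda) = \sum_{i \geq 1} \Big[ \big( \lambda_i - i + \tfrac12 + \sigma \big)^j - \big( -i + \tfrac12 + \sigma \big)^j \Big] + \frac{B_{j+1}(\frac12 + \sigma)}{j+1}. \]
Given a formal power series $V(x) = \sum_{j \geq 2} V_j x^j$ define
\[ \CZ_V(\sigma) = \Big\langle \exp\Big( \sum_{j \geq 2} V_j \hbar^{j-1} p_j^\sigma \Big) \Big\rangle_q. \]
Each $\hbar$-coefficient is a polynomial in $\sigma$ and the $V_j$, whose coefficients are power series in $q$ convergent for $|q| < 1$.

By the Gromov--Witten/Hurwitz correspondence \cite{OP1}, the disconnected stationary invariants of $E$ are
\[ \sum_{d \geq 0} q^d \Big\langle \prod_i \tau_{\ell_i}(\pt) \Big\rangle_d^{\bullet} = \sum_\lambda q^{|\lambda|} \prod_i \frac{p^0_{\ell_i+1}(\lambda)}{(\ell_i+1)!}. \]
Together with Lemma~\ref{lem_virasoro} this yields
\begin{equation} \label{GWH}
\exp\Big( \sum_{g \geq 2} F_g \hbar^{2g-2} \Big) = \CZ_{b \circ a^{-1}}(0).
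\end{equation}

\subsection{Poisson summation} \label{sec_poisson}
For the rest of Section~\ref{sec_lattice} let
\[ V = b \circ (a + \kappa b)^{-1}, \qquad U(p) = \hbar^{-1} V(\hbar p) \in \BC[p][[\hbar]]. \]
For $\omega \in \Lambda^{\times}$ define a linear functional on polynomials in $p$ by
\[ I_\omega(p^j) = \frac{j!}{(-2\pi i \omega)^{j+1}}. \]
We apply it to power series in $\hbar$ coefficientwise.

\begin{lemma} \label{lem_lagrange}
For $\omega = k\tau + n \in \Lambda^{\times}$ we have
\[ \psi_\omega = -I_\omega\Big( \frac{e^{kU} - 1}{k} \Big), \]
where the fraction stands for $U$ if $k = 0$.
\end{lemma}
\begin{proof}
Let $s = -2\pi i \omega$. In the coordinate $x = a(w) + \kappa b(w)$ we have $b = V(x)$ and $P_\omega = sx - kV(x)$. Lagrange inversion gives
\[ (b \circ w_\omega)^{(j+1)}(0) = j! \, \mathrm{Res}_{x=0} \frac{V'(x) \, dx}{(sx - kV(x))^{j+1}} = \sum_{r \geq 0} \frac{k^r}{r!} \frac{(j+r)!}{s^{j+r+1}} \big[ V^r V' \big]_{x^{j+r}}. \]
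The right side is the $\hbar^j$-coefficient of $I_\omega(e^{kU} U')$. Hence $-s\psi_\omega = I_\omega(e^{kU}U')$. To finish, note that $I_\omega(f') = s I_\omega(f)$ whenever $f(0) = 0$.
\end{proof}

For $\alpha, \beta \in \BR$ define a theta function and a character of $\Lambda$ by
\[ \vartheta(\alpha,\beta) = \sum_{m \in \BZ} \e(m\alpha) q^{(m+\beta)^2/2}, \qquad \chi_{\alpha,\beta}(k\tau+n) = (-1)^{k+n} \e(k\alpha - n\beta). \]

\begin{prop} \label{prop_fourier}
For $\alpha \in \BR$ and $|\beta| < \frac12$,
\[ \sum_{m \in \BZ} \e(m\alpha) q^{(m+\beta)^2/2} \CZ_V(m+\beta) = \vartheta(\alpha,\beta) \exp\Big( \sum_{\omega \in \Lambda^{\times}} \chi_{\alpha,\beta}(\omega) \psi_\omega \Big). \]
\end{prop}
\begin{proof}
Let $z = \e(\alpha)$, and let $p$ run over the set $\BZ + \frac12 + \beta$. Consider the subsets $S$ which differ from $\{ p < 0 \}$ in finitely many elements. They correspond bijectively to pairs of an integer $m$ and a partition $\lambda$ via
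\[ S = \{ \lambda_i - i + \tfrac12 + m + \beta : i \geq 1 \}. \]
Here $m$ is the number of positive elements of $S$ minus the number of negative elements missing from $S$. Since $B_{j+1}(x+1) - B_{j+1}(x) = (j+1)x^j$, we have
\[ \sum_{p \in S, \, p > 0} p^j - \sum_{p \notin S, \, p < 0} p^j = p_j^{m+\beta}(\lambda) - \frac{B_{j+1}(\frac12+\beta)}{j+1}. \]
For $j = 1$ the right side is $|\lambda| + \frac12 (m+\beta)^2 - \frac12 \beta^2$. Set
\[ U_0 = \sum_{j \geq 2} V_j \hbar^{j-1} \frac{B_{j+1}(\frac12+\beta)}{j+1}. \]
Expanding the product over all $S$ gives
\begin{multline*}
e^{U_0} \prod_{p > 0} \big( 1 + zq^p e^{U(p)} \big) \prod_{p < 0} \big( 1 + z^{-1} q^{-p} e^{-U(p)} \big) \\
= q^{-\beta^2/2} \Big( \sum_\lambda q^{|\lambda|} \Big) \sum_{m \in \BZ} z^m q^{(m+\beta)^2/2} \CZ_V(m+\beta).
\end{multline*}
The value at $\hbar = 0$ is non-zero. Divide by it and take logarithms. We find that the left side of the proposition equals $\vartheta(\alpha,\beta) e^{L}$, where
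\begin{equation} \label{logproduct}
L = U_0 + \sum_{k \neq 0} \frac{(-1)^{k-1} z^k}{|k|} \sum_{p \, : \, kp > 0} q^{kp} \big( e^{kU(p)} - 1 \big).
\end{equation}
Each $\hbar$-coefficient of \eqref{logproduct} converges absolutely.

Let $f$ be a polynomial divisible by $p^2$ and let $k \neq 0$. The integral of $\e((k\tau+n)p) f(p)$ over the half-line $kp > 0$ is $\mathrm{sgn}(k) I_{k\tau+n}(f)$. Poisson summation therefore gives
\[ \sum_{p \, : \, kp > 0} q^{kp} f(p) = \mathrm{sgn}(k) \sum_{n \in \BZ} (-1)^n \e(-n\beta) I_{k\tau+n}(f). \]
By Lemma~\ref{lem_lagrange}, the $k$-th summand of \eqref{logproduct} is $\sum_n \chi_{\alpha,\beta}(k\tau+n) \psi_{k\tau+n}$. The Fourier series of the Bernoulli polynomials reads
\[ \frac{B_{j+1}(\frac12+\beta)}{j+1} = -\sum_{n \neq 0} (-1)^n \e(-n\beta) I_n(p^j). \]
Hence $U_0 = \sum_{n \neq 0} \chi_{\alpha,\beta}(n) \psi_n$ supplies the terms with $k = 0$.
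\end{proof}

\subsection{Proof of Theorem~\ref{thm_lattice}: The holomorphic case}
Set $\beta = 0$ in Proposition~\ref{prop_fourier} and integrate over $\alpha \in [0,1]$. The left side becomes $\CZ_V(0)$, which is $\exp(\F)$ by \eqref{GWH}. On the right side expand the exponential. For $\omega = k\tau + n$ we have
\[ \int_0^1 \vartheta(\alpha,0) \chi_{\alpha,0}(\omega) \, d\alpha = (-1)^{k+n} q^{k^2/2} = \m(\omega). \]
Since $\chi_{\alpha,0}$ is a character, the result is $Z_0$. \qed

\subsection{Proof of Theorem~\ref{thm_lattice}: The completed case}
Multiply Proposition~\ref{prop_fourier} by $\sqrt{2y} \, \overline{\vartheta(\alpha,\beta)}$ and integrate over $0 \leq \alpha \leq 1$ and $|\beta| < \frac12$. For $\omega = k\tau + n$, unfolding with $\sigma = m + \beta$ gives
\begin{align*}
\sqrt{2y} \iint |\vartheta|^2 \chi_{\alpha,\beta}(\omega) \, d\alpha \, d\beta
&= (-1)^{k+n} \sqrt{2y} \int_\BR e^{-2\pi y \sigma^2 - 2\pi i \bar\omega \sigma - \pi i \bar\tau k^2} d\sigma \\
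&= (-1)^{k+n} \exp\Big( -\frac{\pi \bar\omega^2}{2y} - \pi i \bar\tau k^2 \Big).
\end{align*}
This equals $\m(\omega)$, because $\bar\omega^2 = |\omega|^2 - 2iyk\bar\omega$. Unfolding the left side in the same way, we obtain
\begin{equation} \label{gaussian}
Z_0 = \sqrt{2y} \int_\BR e^{-2\pi y \sigma^2} \, \CZ_{b \circ (a + \kappa b)^{-1}}(\sigma) \, d\sigma.
\end{equation}

The integral is a Gaussian average of variance $\kappa = 1/(4\pi y)$. Hence the coefficient in $Z_0$ of any monomial in $\hbar$, $a_\ell$, $b_\ell$ is a polynomial in $1/y$, with convergent power series in $q$ as coefficients. By \eqref{GWH}, its constant term is the corresponding coefficient of $\exp(\sum_g F_g \hbar^{2g-2})$.

We next show these coefficients are modular. Let $\gamma \in \mathrm{SL}_2(\BZ)$, let $\tilde\tau = \gamma\tau$, and let $j = \gamma_{21}\tau + \gamma_{22}$. The map $\omega \mapsto \tilde\omega = \omega/j$ identifies the lattices of $\tau$ and $\tilde\tau$. Since $\Im(\tilde\tau) = y/|j|^2$, we have
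\[ \tilde\omega^{\vee} = j\omega^{\vee}, \qquad \m(\tilde\omega) = \m(\omega). \]
For the second equality note that $(-1)^{k+n+kn} = 1$ if and only if $\omega \in 2\Lambda$. Put
\[ \tilde a(w) = j \, a(w/j), \qquad \tilde b(w) = j^{-1} b(w/j). \]
The polynomial \eqref{Pomega} attached to $(\tilde\tau, \tilde a, \tilde b)$ and $\tilde\omega$ is $P_\omega(w/j)$. So $\Psi_\omega$ is unchanged, and \eqref{Zeta} gives
\[ Z_0(\tilde\tau, \tilde a, \tilde b) = Z_0(\tau, a, b). \]
We have $\tilde a_\ell = j^{1-\ell} a_\ell$ and $\tilde b_\ell = j^{-\ell-2} b_\ell$. The coefficients of $Z_0$ are therefore almost holomorphic modular forms of weight \eqref{weight}.

The coefficients of $\exp(\sum_g F_g^{\ast} \hbar^{2g-2})$ are almost holomorphic modular forms with the same weights and the same constant terms in $1/y$. Such a form is determined by its constant term \cite{KZ}. We conclude $Z_0 = \exp(\F)$. \qed

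\section{Resurgence} \label{sec_resurgence}
\subsection{Overview}
The Borel transform takes a product of series without constant term to the convolution
\[ (u_1 \ast u_2)(\zeta) = \int_0^\zeta u_1(\xi) u_2(\zeta - \xi) \, d\xi. \]
By \eqref{Zeta} and Theorem~\ref{thm_lattice} we have
\begin{align}
\wh{Z}_\eta &= \sum_{r \geq 1} \frac{1}{r!} \sum_{\omega_1, \ldots, \omega_r} \m(\eta + \omega_1 + \cdots + \omega_r) \, \wh\psi_{\omega_1} \ast \cdots \ast \wh\psi_{\omega_r}, \label{Zhat} \\
\wh\F &= \sum_{r \geq 1} \frac{(-1)^{r-1}}{r} \, \wh{Z}_0^{\, \ast r}. \label{Fhat}
\end{align}
On a compact star-shaped set contained in $|\zeta| \leq R$, the supremum norm satisfies
\begin{equation} \label{elementary}
\| u_1 \ast \cdots \ast u_r \| \leq \frac{R^{r-1}}{(r-1)!} \prod_i \| u_i \|.
\end{equation}
By Lemma~\ref{lem_local}, the series \eqref{Zhat} and \eqref{Fhat} therefore converge locally uniformly on $D$. In particular $\wh Z_\eta$ and $\wh\F$ are holomorphic on $D$. To reach the other sheets we use a version of \eqref{elementary} due to Kamimoto and Sauzin.

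\subsection{Endless continuation} \label{sec_endless}
We follow the definitions of \cite{KS}. A \emph{discrete filtered set} is an increasing family $\Omega = (\Omega_L)_{L \geq 0}$ of finite subsets of $\BC$ such that $\Omega_L$ is empty for some $L > 0$. Let $\Sigma_\Omega \subset \BR \times \BC$ be the closure of $\{ (L,\zeta) : \zeta \in \Omega_L \}$.

Let $\gamma$ be a Lipschitz path starting at $0$, and let $\ell(t)$ be its length up to time $t$. The path is \emph{$\Omega$-allowed} if the curve $(\ell(t), \gamma(t))$ avoids $\Sigma_\Omega$. A holomorphic germ at $0$ is \emph{$\Omega$-continuable} if it continues analytically along every $\Omega$-allowed path. It is \emph{endlessly continuable} if this holds for some $\Omega$.

For an $\Omega$-continuable germ $u$, let $\| u \|_\Omega^{\delta,L}$ be the supremum of $|u|$ along all allowed paths of length at most $L$ for which $(\ell(t),\gamma(t))$ stays at distance at least $\delta$ from $\Sigma_\Omega$. These seminorms are finite, and they make the $\Omega$-continuable germs a Fr\'echet space \cite{KS}.

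Let $\Omega^\infty_L$ be the set of all sums $\zeta_1 + \cdots + \zeta_r$ with $r \geq 1$, $\zeta_i \in \Omega_{L_i}$ and $\sum_i L_i \leq L$. Then $\Omega^\infty$ is a discrete filtered set, and $(\Omega^\infty)^\infty = \Omega^\infty$.

\begin{prop}[{\cite[Sec.4]{KS}}] \label{prop_KS}
Let $\Omega$ be a discrete filtered set. For every $L > 0$ and every sufficiently small $\delta > 0$ there are $C, \delta', L' > 0$ with the following property. If $r \geq 1$ and $u_1, \ldots, u_r$ are $\Omega$-continuable, then $1 \ast u_1 \ast \cdots \ast u_r$ is $\Omega^\infty$-continuable and
\[ \| 1 \ast u_1 \ast \cdots \ast u_r \|_{\Omega^\infty}^{\delta,L} \leq \frac{C^r}{r!} \prod_{i=1}^r \| u_i \|_\Omega^{\delta',L'}. \]
\end{prop}

\subsection{Proof of Theorem~\ref{thm_resurgence}}
Let $c$ be the constant of Lemma~\ref{lem_local}. Define $\Omega_L$ to be the set of critical values of all $P_\omega$ with $c|\omega| \leq L$. This is a discrete filtered set.

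Every $\wh\psi_\omega$ is $\Omega$-continuable. Indeed, an allowed path stays in the disc of Lemma~\ref{lem_local} until its length reaches $c|\omega|$. From then on it avoids the critical values of $P_\omega$, and $P_\omega$ is a covering map over their complement.

If $c|\omega| > L$, then $\| \wh\psi_\omega \|_\Omega^{\delta,L} \leq C|\omega|^{-3}$ by Lemma~\ref{lem_local}. Only finitely many other $\omega$ remain, so
\[ \sum_{\omega \in \Lambda^{\times}} \| \wh\psi_\omega \|_\Omega^{\delta,L} < \infty \qquad \text{for all } \delta, L > 0. \]
Convolve \eqref{Zhat} with $1$. By Proposition~\ref{prop_KS} and $|\m| \leq 1$, the resulting series converges absolutely in every seminorm of $\Omega^\infty$. Hence $1 \ast \wh Z_\eta$ is $\Omega^\infty$-continuable, and so is its derivative $\wh Z_\eta$.

Now convolve \eqref{Fhat} with $1$ and apply Proposition~\ref{prop_KS} to $\Omega^\infty$. The same argument shows that $\wh\F$ is $\Omega^\infty$-continuable. The elements of $\Omega^\infty_L$ are finite sums of critical values, as required. \qed

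\section{Borel sums} \label{sec_sums}
\subsection{Overview}
We prove Theorem~\ref{thm_sums}. Since the singular directions may be dense, a regular ray can pass arbitrarily close to the actions. Parts (1) and (3) use only the function $\Psi_\omega$, which stays bounded there. Part (2) uses the area estimate.

\subsection{Convergence}
Let $\theta$ be regular. Substitute $\zeta = P_\omega(w)$ in \eqref{psitheta} and integrate by parts. Since $\Psi_\omega(0) = \Psi_\omega'(0) = 0$, we get
\begin{equation} \label{laplace}
\psi_\omega^\theta(\hbar) = \frac{1}{\hbar^2} \int_0^{e^{i\theta}\infty} \Psi_\omega(\zeta) e^{-\zeta/\hbar} d\zeta = \int_0^{e^{i\theta}\infty} \wh\psi_\omega(\zeta) e^{-\zeta/\hbar} d\zeta.
\end{equation}
There are no terms at infinity because algebraic functions have polynomial growth. By Lemma~\ref{lem_growth}, the first integral is $O(|\omega|^{-3})$ uniformly on compact subsets of $H_\theta$. The series $Z_\eta^\theta$ is dominated by the expansion of $\exp(\sum_\omega |\psi_\omega^\theta|)$. This proves part~(1).

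\subsection{Summability}
For $\rho > 0$ and a function $u$ on the ray of direction $\theta$, let
\[ \| u \|_\rho = \int_0^\infty |u(te^{i\theta})| \, e^{-t/\rho} \, dt. \]
By Lemma~\ref{lem_area} and Tonelli's theorem, almost every $\theta$ is regular and satisfies
\[ \sum_{\omega \in \Lambda^{\times}} \| \wh\psi_\omega \|_\rho < \infty \]
for all positive integers $\rho$, and hence for all $\rho > 0$. Fix such a $\theta$.

We have $\| u_1 \ast u_2 \|_\rho \leq \| u_1 \|_\rho \| u_2 \|_\rho$. So \eqref{Zhat} converges absolutely in every norm $\| \cdot \|_\rho$, and we may take its Laplace transform term by term on $H_\theta$. Convolutions become products, and \eqref{laplace} gives the first formula of part~(2).

By dominated convergence, $\| \wh Z_0 \|_\rho < 1$ for some small $\rho$. Then \eqref{Fhat} converges absolutely in the norm $\| \cdot \|_\rho$. For $\Re(e^{i\theta}/\hbar) \geq 1/\rho$ its Laplace transform is
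\[ \sum_{r \geq 1} \frac{(-1)^{r-1}}{r} (Z_0^\theta - 1)^r = \log Z_0^\theta. \]
This proves part (2).

\subsection{Stokes automorphisms}
Insert $\psi_\omega^{\theta_1} = \psi_\omega^{\theta_2} + J_\omega$ into the series $Z_\eta^{\theta_1}$ and expand. All sums converge absolutely. Collecting the terms with exactly $r$ factors $J_{\omega}$ gives the formula of part (3).

Suppose $\A_\omega$ does not meet the sector between $\theta_1$ and $\theta_2$. Then the closed sector lies in $D_\omega$. On it $\Psi_\omega$ has polynomial growth and $e^{-\zeta/\hbar}$ decays exponentially. Cauchy's theorem applied to the first integral in \eqref{laplace} gives $J_\omega = 0$. The proof of Theorem~\ref{thm_sums} is complete. \qed

\section{Singularities} \label{sec_sing}
\subsection{Overview}
We show that at a simple action only the terms with $r = 1$ in \eqref{Zhat} and \eqref{Fhat} contribute to leading order. This yields Theorem~\ref{thm_sing}. The corollaries then reduce to calculations with quadratic and cubic polynomials.

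\subsection{Convolutions near a singularity}
Let $K$ be a compact star-shaped subset of the disc $|\zeta| \leq R$. Let $A_1, \ldots, A_N$ be points of $K$ of absolute value $R$. Write
\[ K^{\circ} = K \setminus \{ A_1, \ldots, A_N \}, \qquad \delta(\zeta) = \min_i |\zeta - A_i|, \]
and for a continuous function $u$ on $K^{\circ}$ set
\[ \| u \|_K = \sup_{\zeta \in K^{\circ}} \delta(\zeta)^{3/2} |u(\zeta)|. \]

\begin{lemma} \label{lem_convolution}
There is a constant $C$ depending only on $R$ such that for all $r \geq 2$ and $\zeta \in K^{\circ}$,
\[ |(u_1 \ast \cdots \ast u_r)(\zeta)| \leq \frac{C^r}{(r-2)!} \, \delta(\zeta)^{-1/2} \prod_{i=1}^r \| u_i \|_K. \]
\end{lemma}
\begin{proof}
Let $\xi \in [0,\zeta]$. We have $|A_i - \xi| \geq R - |\xi| \geq |\zeta - \xi|$, and hence also $|A_i - \zeta| \leq 2|A_i - \xi|$. So $3\delta(\xi) \geq \delta(\zeta) + |\zeta - \xi|$, which gives
\begin{equation} \label{segment}
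\int_{[0,\zeta]} \delta(\xi)^{-3/2} |d\xi| \leq 2 \cdot 3^{3/2} \, \delta(\zeta)^{-1/2}.
\end{equation}

We may assume $\| u_i \|_K = 1$. Write $u_i = f_i + h_i$, where $f_i$ agrees with $u_i$ on $|\zeta| \leq 2R/3$ and vanishes elsewhere. Then $|f_i| \leq M = (R/3)^{-3/2}$. A convolution containing two of the $h_i$ vanishes on $K^{\circ}$. By \eqref{elementary}, the remaining terms sum to at most
\[ \frac{M^r R^{r-1}}{(r-1)!} + r \, \frac{M^{r-1} R^{r-2}}{(r-2)!} \int_{[0,\zeta]} \delta(\xi)^{-3/2} |d\xi|. \]
The claim follows from \eqref{segment} and $\delta(\zeta) \leq 2R$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm_sing}}
For the first statement take $K = [0,A]$, with $R = |A|$ and the single point $A_1 = A$. For the second let $K$ be the disc $|\zeta| \leq R$, and let the $A_i$ be the actions on its boundary. In both cases $K^{\circ} \subset D$.

Since $A_i$ is simple, for each $\omega$ either $A_i \in D_\omega$ or $A_i \in \A_\omega$. In the first case $\wh\psi_\omega$ is holomorphic at $A_i$. In the second case \eqref{puiseux} shows that $\Psi_\omega$ is a convergent power series in $(1 - \zeta/A_i)^{1/2}$. Differentiating twice gives
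\begin{equation} \label{localpsi}
\wh\psi_\omega(\zeta) = \frac{b'(w_0) w_1}{2\pi i \omega} \cdot \frac{(1 - \zeta/A_i)^{-3/2}}{4A_i^2} + O\big( |\zeta - A_i|^{-1/2} \big).
\end{equation}
Together with Lemma~\ref{lem_local} this shows $\sum_\omega \| \wh\psi_\omega \|_K < \infty$.

Apply Lemma~\ref{lem_convolution} to \eqref{Zhat}. On $K^{\circ}$ we obtain
\[ \wh Z_0 = \sum_{\omega \in \Lambda^{\times}} \m(\omega) \wh\psi_\omega + O(\delta^{-1/2}). \]
In particular $\| \wh Z_0 \|_K < \infty$. Applying the lemma to \eqref{Fhat} gives $\wh\F = \wh Z_0 + O(\delta^{-1/2})$. By \eqref{localpsi} we conclude
\begin{equation} \label{localF}
\wh\F(\zeta) = \sum_i \frac{S_{A_i}}{4A_i^2} (1 - \zeta/A_i)^{-3/2} + O\big( \delta(\zeta)^{-1/2} \big) \qquad \text{on } K^{\circ}.
\end{equation}
This proves the first statement.

When $K$ is the disc, the error term in \eqref{localF} is holomorphic in the interior. Its integrals over the circles $|\zeta| = R' < R$ are absolutely and uniformly bounded. So its $\zeta^j$-coefficient is $O(R^{-j})$. On the other hand,
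\[ (2g-3)! \, \big[ (1 - \zeta/A)^{-3/2} \big]_{\zeta^{2g-3}} = \frac{2}{\sqrt\pi} \, \Gamma\big( 2g - \tfrac32 \big) A^{3-2g}. \]
Since $[\F]_{\hbar^{2g-2}} = (2g-3)! \, [\wh\F]_{\zeta^{2g-3}}$, the second statement follows. \qed

\subsection{Proof of Corollary~\ref{cor_hurwitz}} \label{sec_quadratic}
Let $a = w$ and $b = w^2/2$ in the completed case. Then $\omega^{\vee} = i\bar\omega/(2y)$ is non-zero, and
\[ P_\omega = -2\pi i \omega w - \tfrac12 \omega^{\vee} w^2 \]
has a single critical point. We find
\[ w_\omega(\zeta) = w_0 \big( 1 - (1 - \zeta/A_\omega)^{1/2} \big), \qquad w_0 = -\frac{2\pi i \omega}{\omega^{\vee}}, \qquad A_\omega = 4\pi^2 i y \, \frac{\omega^2}{\bar\omega}. \]
Thus $\A_\omega = \{ A_\omega \}$ and $w_1 = w_0$. The contribution of $\omega$ to $S_{A_\omega}$ is
\begin{equation} \label{Squadratic}
\m(\omega) \, \frac{2\pi i \omega}{(\omega^{\vee})^2} \neq 0.
\end{equation}

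We have $|A_\omega| = 4\pi^2 y |\omega|$. Under the assumption on $\tau$, the shortest vectors of $\Lambda$ are $\pm 1$. They give the simple actions $A = \pm 4\pi^2 i y$, with
\[ S_A = \pm 8\pi i y^2 e^{-\pi/(2y)}. \]
Substituting into Theorem~\ref{thm_sing} proves the claim. \qed

\subsection{Proof of Corollary~\ref{cor_rank}}
Let $\omega, \omega' \in \Lambda^{\times}$ and suppose $(\omega'/\omega)^3$ is real. This number is then a rational function of $\tau$ and also of $\bar\tau$. By algebraic independence the function is constant. Hence
\begin{equation} \label{generic}
(\omega'/\omega)^3 \in \BR \quad \Longrightarrow \quad \omega'/\omega \in \BQ.
\end{equation}

\vspace{4pt}
\noindent \textbf{Case (1).} Let $s = -2\pi i \omega$, so that $P_\omega = sw - kw^3/3$. If $k = 0$ there is no critical point. If $k \neq 0$ there are two non-degenerate critical points $\pm w_0$, with $w_0^2 = s/k$. Since
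\[ P_\omega(tw_0) = sw_0 \, (t - t^3/3), \qquad -1 \leq t \leq 1, \]
we have $\A_\omega = \{ \pm \frac23 s w_0 \}$. These are the square roots of $4s^3/(9k)$.

Let $\omega$ be primitive with $k > 0$, and let $A \in \A_\omega$. By \eqref{generic}, the only vectors with an action on the ray through $A$ are the multiples $m\omega$, and their action on this ray is $|m|A$. So $A$ is simple, and only $\pm\omega$ contribute to $S_A$. We have $\Psi_{-\omega} = \Psi_\omega$ and $\m(-\omega) = \m(\omega)$, so the two contributions are equal. They are non-zero because $b'(w_0) \neq 0$. By Theorem~\ref{thm_sing}, $\wh\F$ is singular at $A$.

The arguments of these $\omega$ are dense in $(0,\pi)$, so the arguments of the actions are dense in the circle. For $\omega = \tau + n$ the actions are, up to sign, a fixed multiple of $(\tau+n)^{3/2}$. The elements $\tau + n$ are distinct primes of the polynomial ring $\BQ[\tau]$. Their square roots are therefore linearly independent over $\BQ(\tau)$.

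\vspace{4pt}
\noindent \textbf{Case (2).} We use the notation of Section~\ref{sec_quadratic}. The argument of $A_\omega$ is $3\arg(\omega) + \pi/2$. Let $\omega$ be primitive. By \eqref{generic}, the actions on the ray through $A_\omega$ are $A_{m\omega} = mA_\omega$ for $m \geq 1$, and they come from no other vectors. So $A_\omega$ is simple, and $S_{A_\omega} \neq 0$ by \eqref{Squadratic}. By Theorem~\ref{thm_sing}, $\wh\F$ is singular at $A_\omega$.

The arguments are again dense. The numbers $(\tau+n)^2/(\bar\tau+n)$, $n \in \BZ$, have distinct poles as rational functions of $\bar\tau$. Hence they are linearly independent over $\BQ$. \qed

\end{document}
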